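\documentclass[fleqn,preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent {\bf Proof.\,}}{\qed\medskip}

\def\MC{\textsc{Matching Cut}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\begin{frontmatter}

\title{A polynomial-time algorithm for Matching Cut in graphs of chordality at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\MC\ asks whether the vertices of a graph can be split into two non-empty parts so that the edges between the parts form a matching. A graph is $k$-chordal if it has no induced cycle longer than $k$. Moshi (1989) solved \MC\ in polynomial time for $4$-chordal graphs. Le and Le proved it $\NP$-complete for $8$-chordal graphs and left the cases $k=5,6,7$ open.

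We settle the cases $k=5$ and $k=6$: \MC\ is polynomial-time solvable in $6$-chordal graphs, and a matching cut of minimum weight can be found in polynomial time as well. The proof shows that in these graphs the forcing rules known from graphs of diameter two, started from a bounded number of guesses, always produce a balanced separation. The case $k=7$ remains open.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $G=(V,E)$ be a graph. A \emph{matching cut} of $G$ is a partition $(X,Y)$ of $V$ into two non-empty sets such that no vertex has more than one neighbor in the set not containing it. The edges between $X$ and $Y$, the \emph{cut edges}, then form a matching. The notion goes back to Graham~\cite{Graham}, and Chv\'atal~\cite{Chvatal84} showed that the following problem is $\NP$-complete.

\medskip\noindent
\fbox{
\begin{minipage}{.955\textwidth}
\MC\\[.5ex]
\begin{tabular}{l l}
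{\em Instance:}& A graph $G$.\\
{\em Question:}& Is there a matching cut in $G$?\\
\end{tabular}
\end{minipage}
}

\medskip\noindent
A graph is \emph{$k$-chordal} if all its induced cycles have length at most $k$. We study how the complexity of \MC\ depends on $k$.

\subsection{Previous results}

Moshi~\cite{Moshi89} proved in 1989 that \MC\ is polynomially solvable for $4$-chordal graphs. Le and Le~\cite{LeL23} gave a second proof, and showed that the problem is $\NP$-complete for $8$-chordal graphs. They list $k=5,6,7$ as the open cases (\cite[Table~1]{LeL23}), and we are not aware of any later progress on them.

More is known when the diameter or the length of induced paths is bounded. \MC\ is polynomially solvable for diameter two~\cite{BorowieckiJ08} and $\NP$-complete for diameter three~\cite{LeL19}. It is polynomially solvable for $P_5$-free graphs~\cite{Feghali23}, $P_6$-free graphs~\cite{LuckePR22} and $P_8$-free graphs~\cite{LuckeMO25}; the last result also covers the problem of minimizing the number of cut edges. None of these results applies to $5$-chordal graphs, whose diameter is unbounded.

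Our starting point is the algorithm of Le and Le~\cite{LeL19} for diameter two. It guesses one cut edge and applies forcing rules. Afterwards every undecided vertex has a decided neighbor on each side. So one of these two edges is a cut edge, and no edge between undecided vertices can be cut. What remains is an instance of 2-SAT.

\subsection{Our contributions}

We settle two of the three open cases.
\begin{itemize}
\item \MC\ is polynomially solvable for $6$-chordal graphs, and hence for $5$-chordal graphs.
\item In $6$-chordal graphs with non-negative edge weights, a matching cut of minimum weight can be found in polynomial time.
\end{itemize}
The class of $6$-chordal graphs contains all AT-free graphs, all $P_6$-free graphs and all bipartite $7$-chordal graphs. We do not settle the case $k=7$ for general graphs, and the degree of our polynomial is a very large constant.

In a $5$-chordal graph, one cut edge and the forcing rules do not determine the cut. For example, $t$ five-cycles glued along a common edge $ab$ have $2^t$ matching cuts containing $ab$. We therefore use forcing to \emph{separate} the graph. Our main lemma says that after guessing the sides of a bounded number of closed neighborhoods and applying the rules, the undecided vertices fall into independent regions, none of which touches more than half of a prescribed set. This leads to a dynamic program.

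The obstacle to such a separation is a large complete bipartite subgraph, since many undecided parts may compete for its vertices. We show that near such a subgraph the situation of~\cite{LeL19} reappears: the competing parts are attached through vertices with a decided neighbor on each side. A counting argument then shows that one more guess decides all of these vertices.

Several ingredients come from earlier work. Rules (R1) and (R2) below are from~\cite{LeL19}, and (R3) is used in~\cite{LuckeMO25}. Guessing the sides of a few neighborhoods is standard, see~\cite{Feghali23,LuckePR22}. Lucke, Paulusma and Ries~\cite{LuckePR24} observed that vertices with neighbors on both sides give rise to a matching problem. Lemma~\ref{lem:gyarfas} is the path argument of Gy\'arf\'as~\cite{Gyarfas}, which was adapted to $k$-chordal graphs in~\cite{KLNS}. Section~\ref{sec:finish} follows the outline of Wei{\ss}auer's proof~\cite{Weissauer} that $k$-chordal graphs of large tree-width contain large complete bipartite subgraphs. The passage from balanced separators to a dynamic program is modeled on the usual one for tree-width~\cite{RS95}. All proofs are given in full.

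\subsection{Notation and terminology}

Graphs are finite and simple, and $n=|V|$. For $S\subseteq V$, the set $N[S]$ consists of $S$ and all neighbors of vertices in $S$, and $N(S)=N[S]\setminus S$. We write $G[S]$ for the subgraph induced by $S$, and we identify paths and components with their vertex sets. A clique with at least three vertices lies on one side of every matching cut. So does a complete bipartite subgraph $K_{p,q}$ with $p\ge 2$ and $q\ge 3$.

A disconnected graph has a matching cut without cut edges, so we assume throughout that $G$ is connected. A matching cut $(X,Y)$ is \emph{connected} if both $G[X]$ and $G[Y]$ are connected.

\smallskip
Section~\ref{sec:rules} introduces the forcing rules and the regions. Section~\ref{sec:sep} proves the separator lemma, and Section~\ref{sec:alg} derives the algorithm from it. Section~\ref{sec:con} contains some final remarks.

\section{Forcing rules and regions}\label{sec:rules}

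It suffices to look for connected matching cuts.

\begin{fact}\label{fact:connected}
For every matching cut there is a connected matching cut that uses only cut edges of the former.
\end{fact}
\begin{proof}
Given $(X,Y)$, let $X'$ be a component of $G[X]$ and $Y'$ a component of $G-X'$. Every component of $G-X'$ has a neighbor in $X'$, so $G-Y'$ is connected. Every edge leaving $Y'$ ends in $X'$ and is therefore a cut edge of $(X,Y)$. Hence $(V\setminus Y',Y')$ is as required.
\end{proof}

Fix an edge $ab$. A \emph{partial cut} is a pair $(X,Y)$ of disjoint vertex sets with $a\in X$ and $b\in Y$. Write $R=V\setminus(X\cup Y)$. A vertex of $X\cup Y$ is \emph{saturated} if it has a neighbor in the other one of the two sets. We use three rules.
\begin{description}
\item[(R1)] If $v\in R$ has a saturated neighbor in $X$, or two neighbors in $X$, move $v$ to $X$.
\item[(R2)] If $v\in R$ has a saturated neighbor in $Y$, or two neighbors in $Y$, move $v$ to $Y$.
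\item[(R3)] If a component of $G[R]$ has no neighbor in $Y$, move it to $X$. If it has no neighbor in $X$, move it to $Y$.
\end{description}
If a connected matching cut $(X^*,Y^*)$ satisfies $X\subseteq X^*$ and $Y\subseteq Y^*$, then it still does so after an application of a rule. This is clear for (R1) and (R2). For (R3), note that a path in $G[Y^*]$ from a component of $G[R]$ to $b$ leaves that component through a vertex of $Y$; the other case is symmetric.

A partial cut is \emph{closed} if no rule applies. Its \emph{regions} are the components of the auxiliary graph on $R$ in which two vertices are adjacent if their distance in $G$ is at most two. The next fact is immediate from the definitions.

\begin{fact}\label{fact:closed}
Let $(X,Y)$ be a closed partial cut.
\begin{itemize}
\item Each vertex of $R$ has at most one neighbor in $X$ and at most one in $Y$, and it has no saturated neighbor.
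\item Each component of $G[R]$ has a neighbor in $X$ and a neighbor in $Y$.
\item The sets $N[U]$, where $U$ is a region, are pairwise disjoint, and $N(U)\subseteq X\cup Y$. Any two vertices of $N[U]$ are joined by a path in which every edge has an end in $U$.
\end{itemize}
\end{fact}

For the analysis, fix a connected matching cut $(X^*,Y^*)$ with $a\in X^*$ and $b\in Y^*$. The vertices of $X^*$ are \emph{red} and those of $Y^*$ are \emph{blue}. A neighbor of $v$ of the other color is the \emph{mate} of $v$; there is at most one.

A set $D\supseteq\{a,b\}$ stands for the partial cut $(D\cap X^*,D\cap Y^*)$. For $S\subseteq V$, let $\cl(S)$ be obtained from $N[S]\cup\{a,b\}$ by applying the rules as long as possible. The vertices of $\cl(S)$ are \emph{known at $S$}, and the others are \emph{unknown at $S$}. Thus every vertex has a color, whether it is known or not.

\begin{fact}\label{fact:mono}
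The set $\cl(S)$ is the smallest closed set containing $N[S]\cup\{a,b\}$. If $S\subseteq S'$, then $\cl(S)\subseteq\cl(S')$, and every region of $\cl(S')$ lies in a region of $\cl(S)$.
\end{fact}
\begin{proof}
It suffices to show that a rule applied to a subset $D_0$ of a closed set $D$ adds only vertices of $D$. If (R1) or (R2) adds $v\notin D$, then the same rule applies to $v$ and $D$. Suppose (R3) adds a component $C$, say with no blue neighbor in $D_0$. Then all of $N[C]$ is red. If $C\not\subseteq D$, some component of $G-D$ lies in $C$ and has no blue neighbor, so (R3) applies to $D$. Both cases contradict the choice of $D$.
\end{proof}

\section{A separator lemma for 6-chordal graphs}\label{sec:sep}

In this section $G$ is $6$-chordal and $(X^*,Y^*)$ is fixed as above. Our goal is the following.

\begin{lemma}\label{lem:sep}
There is an absolute constant $c$ with the following property. For every $W\subseteq V$ there is a set $S$ with $|S|\le c$ such that every region $U$ of $\cl(S)$ satisfies $|N[U]\cap W|\le |W|/2$.
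\end{lemma}

The value of $c$ is chosen at the end of the section; it is at least the size of every set $S$ used below. Suppose that the statement fails for $W$. Then for each $S$ with $|S|\le c$ there is a region $U$ of $\cl(S)$ with $|N[U]\cap W|>|W|/2$. This region is unique by Fact~\ref{fact:closed}, and we put $H(S)=N[U]$. Facts~\ref{fact:closed} and~\ref{fact:mono} give:
\begin{itemize}
\item[(h1)] $H(S)$ is non-empty and induces a connected graph;
\item[(h2)] if $S\subseteq S'$, then $H(S')\subseteq H(S)$;
\item[(h3)] a known vertex of $H(S)$ has an unknown neighbor, and hence has no known neighbor of the other color;
\item[(h4)] no unknown vertex has a neighbor in $S$, and $S\cap H(S)=\emptyset$.
\end{itemize}
We say that $S$ \emph{avoids} a set $A$ if $H(S)\cap A=\emptyset$. The set $A$ is \emph{$k$-avoidable} if some $S$ with $|S|\le k$ avoids it. By (h2), a union of avoiding sets avoids the union of the avoided sets.

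We first show that the common neighborhood of any five vertices can be avoided with a bounded number of vertices. From this we then obtain a long induced cycle.

\subsection{A lemma on two paths}

In the next lemma, a condition on a vertex that does not exist is void.

\begin{lemma}\label{lem:two}
Let $P=p_0p_1p_2\ldots$ and $Q=q_0q_1q_2\ldots$ be induced paths with at least three vertices each, with $p_0\ne q_0$ and with the same last vertex. Assume the following.
\begin{itemize}
\item[(a)] The vertex $q_0$ has no neighbor among $p_1,\ldots,p_4$, the vertex $q_1$ has no neighbor among $p_0,\ldots,p_3$, and $q_2,q_3,q_4$ have no neighbors in $\{p_0,p_1\}$.
\item[(b)] Either $p_0$ and $q_0$ are adjacent, or they have five common neighbors outside $P\cup Q$ such that no vertex of $(P\cup Q)\setminus\{p_0,q_0\}$ is adjacent to two of them.
\end{itemize}
Then $p_0q_0$ and $p_2q_2$ are edges.
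\end{lemma}
\begin{proof}
Among all edges $q_tp_l$ with $(t,l)\ne(0,0)$, choose one with $t$ minimum and then with $l$ minimum. The last edge of $Q$ shows that there is such an edge.

The vertices $p_0,\ldots,p_l,q_t,\ldots,q_0$ are distinct. Indeed, $q_0=p_1$ and $q_1=p_0$ are excluded by (a), and any other coincidence would yield an edge with a smaller pair $(t,l)$. So they form a path $\Pi$ with $l+t$ inner vertices whose only possible chord is $p_0q_0$.

If $p_0q_0$ is an edge, it closes an induced cycle, and so $l+t\le 4$. Otherwise, by (b), some common neighbor $v\notin\Pi$ of $p_0$ and $q_0$ has no neighbor among the first four inner vertices of $\Pi$. Follow $\Pi$ from $p_0$ to the next neighbor of $v$. Together with $v$ this gives an induced cycle, which has length at least seven if $l+t\ge4$. So in this case $l+t\le 3$.

As $l+t\le 4$, condition (a) gives first $t\ge2$ and then $l\ge 2$. Hence $l=t=2$, and $p_0q_0$ is an edge.
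\end{proof}

\subsection{Common neighborhoods of five vertices}

Put $k_0=6506$.

\begin{lemma}\label{lem:common}
Let $K$ be a set of five vertices, and let $A$ be the set of vertices adjacent to all of $K$. Then $A$ is $k_0$-avoidable.
\end{lemma}
\begin{proof}
If $|A|\le 1$, then $A$ avoids itself by (h4). Otherwise all vertices of $K\cup A$ have the same color, say red. Suppose that $A$ is not $k_0$-avoidable.

\paragraph{Step 1: two cliques joined by paths of length two}
Put $S_0=K$, so that all of $A$ is known at $S_0$. For $i=1,\ldots,500$ do the following, where known and unknown refer to $S_{i-1}$.

Choose $u_i\in A\cap H(S_{i-1})$. By (h3) and Fact~\ref{fact:closed}, some component of unknown vertices is adjacent both to $u_i$ and to a known blue vertex. As $G[Y^*]$ is connected, there is an induced path $P_i$ from $u_i$ to $b$ on which every vertex other than $u_i$ is unknown or blue. Its second vertex $z_i$ is unknown by (h3). Let $t_i$ be its third vertex.

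To obtain $S_i$, add to $S_{i-1}$ the first five vertices of $P_i$ and all known neighbors of the unknown vertices among these five. By Fact~\ref{fact:closed}, at most $13$ vertices are added. So $S=S_{500}$ has at most $k_0-1$ vertices.

We note that
\begin{equation}\label{eq:z}
\text{no vertex of $G$ is adjacent to three of the vertices $z_i$.}
\end{equation}
For if $y$ is adjacent to $z_i,z_j,z_l$ with $i<j<l$, then $y$ is known at $S_i$. Hence $y\in S_j$, and $z_l$ is known at $S_j$, a contradiction.

Let $i<j$. We check the hypotheses of Lemma~\ref{lem:two} for $P=P_i$ and $Q=P_j$.
\begin{itemize}
\item Condition (b) holds with the five vertices of $K$. Every vertex of the two paths other than $u_i,u_j$ is blue or unknown at $S_0$, and so has at most one neighbor in $K$.
\item The vertex $q_0=u_j$ has no neighbor among $p_1,\ldots,p_4$. A blue one is excluded by (h3), since it lies in $S_i$. One that is unknown at $S_{i-1}$ would have put $u_j$ into $S_i$, contrary to (h4).
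\item The vertex $q_1=z_j$ is unknown at $S_{j-1}$, so it has no neighbor among $p_0,\ldots,p_3$.
\item Each of $q_2,q_3,q_4$ is unknown at $S_{j-1}$ or blue. In the first case it has no neighbor in $S_{j-1}$. In the second case it is adjacent to at most one of the vertices $u_i$ and, by~(\ref{eq:z}), to at most two of the vertices $z_i$.
\end{itemize}
So for each $j$ the hypotheses fail for at most nine indices $i<j$. By greedy coloring with ten colors, there are $50$ indices such that the hypotheses hold for each pair of them. Rename these indices $1,\ldots,50$, and put
\[
K_1=\{u_1,\ldots,u_{50}\},\qquad K_2=\{t_1,\ldots,t_{50}\}.
\]
By Lemma~\ref{lem:two}, $K_1$ and $K_2$ are cliques. By (a), the only other edges among the vertices $u_i,z_i,t_i$ are the edges $u_iz_i$ and $z_it_i$. All these vertices lie in $S$. The vertex $t_{50}$ is adjacent to $t_1$, so it was known when it was chosen, and therefore it is blue. Hence $K_2$ is blue, while $K_1$ is red.

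\paragraph{Step 2: vertices with neighbors on both sides}
From now on, known and unknown refer to $S$, and $H=H(S)$. Let $A_1$ be the set of vertices of $H$ with at least six neighbors in $K_1$. Define $A_2$ in the same way from $K_2$. The vertices of $A_1$ are known and red, and those of $A_2$ are known and blue.

The next two claims also hold for $x\in A_2$, with the two colors and the indices $1$ and $2$ of $K_1,K_2,A_1,A_2$ exchanged. The proofs are the same.

\begin{claim}\label{claim:many}
Every vertex $x\in A_1\cup(A\cap H)$ is adjacent to all but at most $12$ vertices of $K_1$. In particular, $A\cap H\subseteq A_1$.
\end{claim}
{\em Proof of Claim~\ref{claim:many}:}\,
As in Step~1, there is an induced path $Q$ from $x$ to $t_1$ whose other vertices are unknown or blue, and its second vertex $q_1$ is unknown. For $i\ne 1$ let $P=u_iz_it_it_1$.

Condition (b) holds with $K$ if $x\in A$, and otherwise with five neighbors of $x$ in $K_1\setminus\{u_i\}$. Indeed, $z_i$ and the unknown vertices are adjacent to none of these five vertices, and a blue vertex is adjacent to at most one.

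For (a), note that $x$ has no neighbor in $K_2$ by (h3), and $q_1$ has no neighbor in $S$. By~(\ref{eq:z}), $x$ is adjacent to $z_i$ for at most two indices $i$. As in Step~1, the vertices $q_2,q_3,q_4$ rule out at most nine indices. For all other $i\neq1$, Lemma~\ref{lem:two} shows that $x$ is adjacent to $u_i$. This proves Claim~\ref{claim:many}.

\begin{claim}\label{claim:exit}
Let $x\in A_1$, and let $Q=xq_1q_2\ldots$ be an induced path from $x$ to a vertex of $K_2$ such that every vertex of $Q-x$ is blue or belongs to $H\setminus A_1$. Then $q_1$ is unknown and $q_2\in A_2$.
\end{claim}
{\em Proof of Claim~\ref{claim:exit}:}\,
Let $t_j$ be the last vertex of $Q$. By (h3), $q_1$ is either unknown or a known red vertex of $H$. In both cases $q_1\notin K_2$, and $q_1$ has no neighbor in $K_2$.

Each of $q_1,\ldots,q_4$ has at most five neighbors in $K_1$ and is adjacent to at most two of the vertices $z_i$. Discard the index $j$, the indices $i$ for which $x$ is non-adjacent to $u_i$ or adjacent to $z_i$, and the indices $i$ for which one of $q_1,\ldots,q_4$ is adjacent to $u_i$ or $z_i$. At most $1+12+2+28=43$ indices are discarded.

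For each remaining $i$, Lemma~\ref{lem:two} applies to $P=u_iz_it_it_j$ and $Q$, and shows that $q_2$ is adjacent to $t_i$. So $q_2$ has at least seven neighbors in $K_2$, and it is known and blue. By (h3), $q_1$ is then not a known red vertex of $H$. Hence $q_1$ is unknown. Since $q_1$ is adjacent to $x\in H$, both $q_1$ and $q_2$ lie in $H$, and so $q_2\in A_2$. This proves Claim~\ref{claim:exit}.

\medskip
Let $F$ be the bipartite graph on $A_1\cup A_2$ in which $x\in A_1$ and $y\in A_2$ are adjacent if they have a common unknown neighbor in $G$.

\begin{claim}\label{claim:F}
The graph $F$ is connected.
\end{claim}
{\em Proof of Claim~\ref{claim:F}:}\,
By Fact~\ref{fact:closed}, any two vertices of $F$ are joined by a path in $G[H]$ in which every edge has an unknown end. So it suffices to consider a component $L$ of $G[H\setminus(A_1\cup A_2)]$ that contains an unknown vertex, and to show that the neighbors of $L$ in $A_1\cup A_2$ lie in one component of $F$.

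First let $x\in A_1$ and $y\in A_2$ be neighbors of $L$, and let $t_j$ be a neighbor of $y$. Apply Claim~\ref{claim:exit} to an induced path from $x$ to $t_j$ inside $L\cup\{x,y,t_j\}$. Its third vertex lies in $A_2$, so it is $y$. Hence $xy$ is an edge of $F$.

It remains to show that if $L$ has two neighbors in $A_1$, then it has one in $A_2$; the opposite case is symmetric. The set $L$ contains a whole component of unknown vertices, and this component has a known blue neighbor $y\in H$. If $y\in A_2$, we are done. So let $y\in L$, and let $\Pi$ be a shortest path in $G[Y^*]$ from $y$ to $K_2$.

Suppose that $x\in A_1$ has a neighbor $x'$ on $\Pi$. Since $x$ has no other blue neighbor, $x$ and the part of $\Pi$ from $x'$ onward form an induced path. By Claim~\ref{claim:exit}, the successor of $x'$ lies in $A_2$. This successor is not in $K_2$ but has a neighbor there, so $x'$ is the third vertex from the end of $\Pi$. As $x'$ has only one red neighbor, at most one vertex of $A_1$ has a neighbor on $\Pi$.

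Thus some neighbor $x\in A_1$ of $L$ has no neighbor on $\Pi$. Take an induced path from $x$ to the end of $\Pi$ inside $\{x\}\cup L\cup\Pi$. Its second vertex lies in $L$, and by Claim~\ref{claim:exit} its third vertex lies in $A_2$. This proves Claim~\ref{claim:F}.

\paragraph{Step 3: one more guess}
The graph $F$ is non-empty, since it contains $A\cap H$. Let $T$ be a spanning tree of $F$, and for each edge $e=xy$ of $T$ choose a common unknown neighbor $z_e$ of $x$ and $y$. These vertices are distinct, because an unknown vertex has at most two known neighbors.

Since $x$ and $y$ have different colors, one of them is the mate of $z_e$. We say that $e$ \emph{uses} this vertex. No vertex is used by two edges, so exactly one vertex $r$ of $T$ is not used. Root $T$ at $r$. By induction on the depth, every edge of $T$ uses its end farther from $r$.

We show by induction on the depth that all neighbors in $G$ of every vertex of $T$ are known at $S\cup\{r\}$. This is clear for $r$. Let $y$ be a child of $x$. Then $z_{xy}$ is known, being a neighbor of $x$, and it is the mate of $y$. So $y$ is saturated, and all its neighbors are known by Fact~\ref{fact:closed}.

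By (h3), $S\cup\{r\}$ avoids $A_1$. By (h2) and Claim~\ref{claim:many}, it avoids $A$. This is a contradiction, and Lemma~\ref{lem:common} is proved.
\end{proof}

For $Z\subseteq V$, let $Z^{\sharp}$ consist of $Z$ and all vertices with at least five neighbors in $Z$. Put $f(p)=p+k_0p^5$. By (h4) and Lemma~\ref{lem:common},
\begin{equation}\label{eq:sharp}
\text{if $|Z|\le p$, then $Z^\sharp$ is $f(p)$-avoidable.}
\end{equation}

\subsection{Proof of the separator lemma}\label{sec:finish}

Call a vertex $v$ \emph{$\ell$-central} if $N(v)$ is not $\ell$-avoidable.

\begin{lemma}\label{lem:gyarfas}
If $|S_0|+5(\ell+1)\le c$, then $H(S_0)$ contains an $\ell$-central vertex.
\end{lemma}
\begin{proof}
Suppose not, and let $G'=G[H(S_0)]$. For each vertex $v$ of $G'$ choose a set $S_v$ of at most $\ell+1$ vertices that avoids $N[v]$. For a non-empty set $Q$ of at most five vertices of $G'$, let $C(Q)$ be the component of $G'-N[Q]$ that contains $H(S_0\cup\bigcup_{v\in Q}S_v)$. By (h1) and (h2), this is well defined, and $Q\subseteq Q'$ implies $C(Q')\subseteq C(Q)$.

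Call an induced path $P=p_1\ldots p_t$ of $G'$ with $t\le4$ \emph{proper} if $t=1$ or $C(P)\ne C(P-p_t)$. Choose a proper path $P$ with $C(P)$ as small as possible.

Let $x\notin C(P)$ be a vertex with a neighbor in $C(P)$, taken from $G'$ if $t=1$ and from $C(P-p_t)$ if $t>1$. Then $x\notin P$, and $p_t$ is the only neighbor of $x$ on $P$. So $P'=p_1\ldots p_tx$ is an induced path with $C(P')\subsetneq C(P)$. The choice of $P$ forces $t=4$.

Let $P''=P'-p_1$. If $C(P'')=C(P')$, then $C(P'')\subsetneq C(P)\subseteq C(P''-x)$. So $P''$ is proper, contrary to the choice of $P$. Hence some $y\in C(P'')\setminus C(P')$ has a neighbor in $C(P')$. This vertex is adjacent to $p_1$ and to no vertex of $P''$. Both $x$ and $y$ have neighbors in $C(P)$. A shortest path from $x$ to $y$ through $C(P)$ forms, together with $P$, an induced cycle of length at least seven. This is a contradiction.
\end{proof}

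\begin{lemma}\label{lem:short}
Let $|S_0|+2+17f(68)\le\ell\le c$, and let $v,w$ be distinct non-adjacent $\ell$-central vertices. Then there is an induced path from $v$ to $w$ with one or two inner vertices, all of them in $H(S_0)$.
\end{lemma}
\begin{proof}
Suppose not, and add $v$ and $w$ to $S_0$. For each $S\supseteq S_0$ with $|S|\le\ell$, the set $H(S)$ is connected and meets both $N(v)$ and $N(w)$. So there is an induced path from $v$ to $w$ with all inner vertices in $H(S)$, and it has at least three inner vertices.

For $i=1,\ldots,17$, let $P_i$ be such a path for $S_{i-1}$. Let $I_i$ be the set of its first four inner vertices, or of all three if it has only three. Using~(\ref{eq:sharp}), add at most $f(68)$ vertices to $S_{i-1}$ to obtain a set $S_i$ that avoids $(I_1\cup\dots\cup I_i)^\sharp$. The sets $I_i$ are pairwise disjoint. Finally, let $P=vy_1y_2\ldots w$ be such a path for $S_{17}$.

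Fix $i$ and write $P_i=vx_1x_2\ldots w$. Let $y_t$ be the first inner vertex of $P$ with a neighbor on $P_i-v$, and let $x_l$ be its first such neighbor, where possibly $x_l=w$. Since $y_1\ne x_1$, the vertices $v,y_1,\ldots,y_t,x_l,\ldots,x_1$ form an induced cycle. Thus $t+l\le5$. If $x_l=w$, then $l\ge 4$ and $t\ge3$, which is impossible. So $t\le4$ and $x_l\in I_i$.

Hence, for each of the $17$ indices $i$, one of the first four inner vertices of $P$ has a neighbor in $I_i$. One of these vertices therefore has five neighbors in $I_1\cup\dots\cup I_{17}$. This contradicts the choice of $S_{17}$.
\end{proof}

\noindent{\bf Proof of Lemma~\ref{lem:sep}.\,}
Put
\[
r=200,\qquad s=f(r^2),\qquad \ell=s+2+17f(68),\qquad c=s+5(\ell+1).
\]
We choose at most $r^2$ vertices in a sequence of steps. Before each step, let $Z$ be the set of vertices chosen so far. By~(\ref{eq:sharp}), some set $S_0$ with $|S_0|\le s$ avoids $Z^\sharp$, and the step chooses vertices from $H(S_0)$.

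In the first $r$ steps we choose $\ell$-central vertices $v_1,\ldots,v_r$, using Lemma~\ref{lem:gyarfas}. Then, for each non-adjacent pair $v_i,v_j$, we choose the inner vertices of an induced path $P_{ij}$ from $v_i$ to $v_j$, using Lemma~\ref{lem:short}. Each chosen vertex is new and has at most four neighbors among the vertices of earlier steps.

Give $v_i$ the label $\{i\}$, and give the inner vertices of $P_{ij}$ the label $\{i,j\}$. Call an edge between chosen vertices \emph{extra} if it lies on no path $P_{ij}$. An extra edge \emph{spoils} every set of four indices that contains the labels of both its ends.

There are at most $4r$ extra edges of the form $v_iv_j$, and each spoils at most $r^2$ sets. There are at most $4r^2$ other extra edges. Each of them involves at least three indices, since the paths are induced, and so spoils at most $r$ sets. As $8r^3<\binom r4$ for $r=200$, some set $\{i,j,k,l\}$ is not spoiled.

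Then $v_i,v_j,v_k,v_l$ are pairwise non-adjacent, and $P_{ij},P_{jk},P_{kl},P_{li}$ form an induced cycle of length at least eight. This contradiction proves Lemma~\ref{lem:sep}.\qed

\section{Matching Cut in 6-chordal graphs}\label{sec:alg}

Let $G$ be $6$-chordal with non-negative edge weights. The weight of a matching cut is the total weight of its cut edges. Put $\kappa=2c+2$, where $c$ is the constant of Lemma~\ref{lem:sep}. We run the following procedure for every edge $ab$.

\paragraph{States}
Choose at most $k$ vertices. For each of them choose a side, $X$ or $Y$, and at most one neighbor. Put this neighbor on the other side, and put the vertex and its remaining neighbors on the chosen side. Put $a$ into $X$ and $b$ into $Y$, and discard the choice if some vertex is placed on both sides. Then apply (R1)--(R3) as long as possible, and discard the result if some vertex has two neighbors on the other side.

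The closed partial cuts that survive are the \emph{states of order $k$}. For fixed $k$ they can be listed in polynomial time. For any connected matching cut $(X^*,Y^*)$ with $a\in X^*$, $b\in Y^*$ and any $S$ with $|S|\le k$, the partial cut given by $\cl(S)$ is among them.

\paragraph{Tasks}
A region $U$ of a state $(X,Y)$ defines the triple $(U,X\cap N(U),Y\cap N(U))$. The triples defined by states of order $\kappa$ are the \emph{tasks}. A \emph{solution} of a task $(U,X_0,Y_0)$ assigns a side to each vertex of $U$ so that the cut edges with an end in $U$ form a matching. Its weight is the total weight of these edges.

We treat the tasks in order of increasing $|U|$. For the task $(U,X_0,Y_0)$ we try every state $(X,Y)$ of order $2\kappa$ such that
\begin{itemize}
\item[(s1)] $X_0\subseteq X$, $Y_0\subseteq Y$, and $U$ meets $X\cup Y$;
\item[(s2)] every region of $(X,Y)$ that meets $U$ is contained in $U$ and defines a task for which a solution has been stored.
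\end{itemize}
We assign sides to $U$ according to $(X,Y)$ and these stored solutions. The result is a solution. Indeed, the cut edges inside $X\cup Y$ form a matching. By Fact~\ref{fact:closed}, the closed neighborhoods of the regions are pairwise disjoint and contain no saturated vertex. We store a lightest solution obtained in this way, if there is one.

Finally, consider the state of order $0$, if it exists. If solutions have been stored for all its regions, they combine in the same way to a matching cut of $G$. We output a lightest matching cut found over all edges $ab$, or report that there is none.

The algorithm runs in polynomial time and outputs only matching cuts. The next lemma shows that it does not miss an optimal one.

\begin{lemma}\label{lem:complete}
Let $(X^*,Y^*)$ be a connected matching cut with $a\in X^*$ and $b\in Y^*$. Let $|S|\le\kappa$, and let $U$ be a region of $\cl(S)$. Then the algorithm stores a solution for the task defined by $U$. Its weight is at most the weight of the cut edges of $(X^*,Y^*)$ with an end in $U$.
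\end{lemma}
\begin{proof}
We use induction on $|U|$. Apply Lemma~\ref{lem:sep} with $W=S$ to obtain a set $S'$. Choose $u\in U$ and put $S^+=S\cup S'\cup\{u\}$. Then $\cl(S^+)$ is a state of order $2\kappa$ that satisfies (s1). By Fact~\ref{fact:mono}, each of its regions that meets $U$ is contained in $U$, and it is smaller than $U$.

Let $U_1$ be such a region. It suffices to find a set $S_1$ with $|S_1|\le\kappa$ such that $U_1$ is a region of $\cl(S_1)$. For then the induction hypothesis gives (s2), and adding up the weights gives the stated bound.

By Fact~\ref{fact:mono}, $U_1$ lies in a region $U'$ of $\cl(S')$. Put
\[
S_1=S'\cup\{u\}\cup(S\cap N[U']).
\]
The choice of $S'$ gives $|S_1|\le c+1+\kappa/2=\kappa$.

Consider $D=\cl(S_1)\cup(V\setminus U')$. A vertex of $S\setminus N[U']$ has no neighbor in $U'$, so $N[S^+]\subseteq D$. Every vertex at distance one or two from $U'$ is known at $S'$, because $U'$ is a region of $\cl(S')$. Hence $D$ and $\cl(S_1)$ agree on all vertices at distance at most two from $U'$. These vertices determine whether a rule applies inside $U'$. As $\cl(S_1)$ is closed and $V\setminus D\subseteq U'$, the set $D$ is closed.

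Fact~\ref{fact:mono} now gives $\cl(S_1)\subseteq\cl(S^+)\subseteq D$. So the same vertices of $U'$ are unknown at $S_1$ and at $S^+$. Both sets contain $S'$, so for both of them every region that meets $U'$ lies in $U'$. These regions are therefore the same, and $U_1$ is a region of $\cl(S_1)$.
\end{proof}

If $G$ has a matching cut, then by Fact~\ref{fact:connected} it has a connected one of minimum weight. Take one of its cut edges as $ab$, and apply Lemma~\ref{lem:complete} with $S=\emptyset$. This shows that the algorithm outputs a matching cut of minimum weight. We have proved:

\begin{theorem}\label{thm:main}
\MC\ is solvable in polynomial time for $6$-chordal graphs. Given non-negative edge weights, a matching cut of minimum weight in such a graph can be found in polynomial time whenever a matching cut exists.
\end{theorem}

\section{Concluding remarks}\label{sec:con}

Theorem~\ref{thm:main} and the hardness result of~\cite{LeL23} determine the complexity of \MC\ in $k$-chordal graphs for every $k\ne7$. The problem is polynomially solvable for $k\le 6$ and $\NP$-complete for $k\ge8$.

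We have made no attempt to reduce the constant $c$, and the algorithm is of theoretical interest only. It would be good to have an algorithm with a small exponent, even just for $5$-chordal graphs.

The arguments of Sections~\ref{sec:finish} and~\ref{sec:alg} do not depend on the number six in an essential way, but Lemma~\ref{lem:two} does. If induced cycles of length seven are allowed, its two paths may first touch one step later. Then the vertices $t_i$ in the proof of Lemma~\ref{lem:common} need not form a clique, and our argument breaks down.

\smallskip
\noindent
\textbf{Open Question:} Is \MC\ polynomially solvable for $7$-chordal graphs?

\end{document}
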